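\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\DD}{D}
\DeclareMathOperator{\RR}{R}
\DeclareMathOperator{\vis}{vis}
\newcommand{\N}{\mathbb{N}}
\newcommand{\down}{{\downarrow}}

\title{Enumerating Complexity: The Constant Is Less Than Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a set $S\subseteq\N$, let $\DD(S)$ be the minimal length of a program that
enumerates $S$, and let $\RR(S)$ be the probability that a random program
enumerates it. In 1977 Solovay bounded $\DD(S)$ by $-3\log\RR(S)$ plus a term of
lower order. The constant $3$ was reduced to $2$ by Vereshchagin for finite sets,
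and by Shekhovtsov, Vereshchagin and Zakharov for all sets. These bounds rest on
Martin's game, which by a theorem of Ageev cannot give a constant below~$2$.

We show that $2$ is not optimal: every $S$ with $\RR(S)>0$ satisfies
$\DD(S)\le-\frac{19}{10}\log\RR(S)+O(1)$. The proof gives a computable strategy
that wins the Cats versus Ants game with $O(\varepsilon^{-19/10})$ cats, where
the previous bound was $O(\varepsilon^{-2})$. The strategy keeps a submodular
function non-negative on the upper sets of a growing partial order.
\end{abstract}

\section{Introduction}

\subsection{Enumerating complexity}

A machine that never halts can describe a set $S\subseteq\N$ by printing its
elements. The \emph{deterministic enumerating complexity} $\DD(S)$ is the minimal
length of an input that makes an optimal machine do this. If the input is
replaced by a sequence of random bits, we get the probability $\RR(S)$ of
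enumerating $S$, and the \emph{randomized enumerating complexity} $-\log\RR(S)$.
(Logarithms are binary. See Section~\ref{sec:prelim} for the definitions.)

A random machine can guess a program, so $-\log\RR(S)\le\DD(S)+O(\log\DD(S))$. In
the other direction, de Leeuw, Moore, Shannon and Shapiro~\cite{dLMSS56} showed
that $\DD(S)$ is finite whenever $\RR(S)>0$. The quantitative problem is to find
the infimum of those $\alpha$ for which
\begin{equation}\label{eq:alpha}
  \DD(S)\ \le\ -\alpha\log\RR(S)+O\Bigl(\log\log\tfrac1{\RR(S)}\Bigr)
\end{equation}
holds for all $S$. Solovay~\cite{Solovay77} proved~\eqref{eq:alpha} with
$\alpha=3$. Vereshchagin~\cite{Ver07} obtained $\alpha=2$ for finite sets.
Shekhovtsov, Vereshchagin and Zakharov~\cite{SVZ} showed that linear bounds pass
from finite sets to all sets with the same constant, and so obtained $\alpha=2$ in
general. To our knowledge no smaller constant was known, even for finite sets.

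\subsection{Our results}

\begin{theorem}[Main bound]\label{th:main}
For every $S\subseteq\N$ with $\RR(S)>0$,
\[
  \DD(S)\ \le\ -\tfrac{19}{10}\log\RR(S)+O(1).
\]
\end{theorem}

The theorem comes from a combinatorial game (Definition~\ref{def:request}). The
game has a continuum of ants, of total mass $n$, and finitely many cats. Bob
repeatedly gathers ants of mass $1$ at a finite subset of $\N$, and Alice must
bring a cat to the same subset. Ants and cats can only move from a set to a
superset.

\begin{theorem}[Subquadratic strategy]\label{th:game}
Let $s\ge2$ be an integer and $n=s^{10}$. In the request game with total mass
$n$, Alice has a winning strategy with $2^{19}s^{19}=2^{19}n^{19/10}$ cats. The
strategy is computable uniformly in~$s$.
\end{theorem}

The same bound follows for the Cats versus Ants game of~\cite{Ver08}, which we
recall in Section~\ref{sec:cats}.

\begin{corollary}\label{cor:cats}
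Alice has a computable strategy that, given $\varepsilon$, wins the Cats versus
Ants game with threshold $\varepsilon$ using $O(\varepsilon^{-19/10})$ cats.
\end{corollary}

The papers~\cite{Solovay77,Ver07} use the prefix version of $\DD$. It exceeds
$\DD(S)$ by $O(\log\DD(S))$ at most, so it also satisfies~\eqref{eq:alpha} with
$\alpha=19/10$.

\subsection{Comparison with previous work}

The bounds of~\cite{Solovay77,Ver07,SVZ} all use a strategy due to Martin. In our
terms, it serves a request with a cat that is unused or whose previous request
shares an ant with the new one. It needs about $n^2/2$ cats. Ageev~\cite{Ageev02}
proved that $\Omega(n^2)$ cats are necessary under this restriction, which
defines Martin's game. The same exchange procedure occurs in Felsner's on-line
chain partition of up-growing orders~\cite{Felsner97}, and there too the
quadratic bound is optimal.

Our strategy does not obey the restriction. The previous request of a cat may be
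linked to the new one only by a long chain of requests, each sharing an ant with
the next. Corollary~\ref{cor:cats} shows that this freedom changes the exponent,
so Ageev's lower bound is false for Cats versus Ants.

Three ingredients are borrowed. Martin's strategy serves as a subroutine
(Lemma~\ref{lem:martin}). The passage from the game to arbitrary sets in
Section~\ref{sec:transfer} adapts the collecting and scattering procedure
of~\cite{SVZ}. Taking unions and intersections of the tight sets of a submodular
function is a standard tool of combinatorial optimization; see~\cite{Schrijver}.

\subsection{The proof idea}

Alice records requests as the nodes of a partial order, and assigns ants and cats
to these nodes. A natural invariant is that every upper set of the order holds at
most $L$ cats per unit mass of ants. This bounds the number of cats by $Ln$. To
serve a new node without breaking the invariant, she must find a cat below it that
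already lies in every nearly full upper set containing the node.

Suppose there is no such cat. Submodularity then produces about $L$ mutually
incomparable \emph{pieces} of the order with two properties. Adding one piece to
a certain upper set changes its spare capacity by less than one cat. Moreover,
this remains so after the other pieces have been added: the pieces hardly
interact. No ant visits two incomparable nodes, so this is impossible when $L$ is
a large multiple of $n$. That gives the quadratic bound again. To work with
$L\approx n^{9/10}$, we alter the invariant so that the pieces are forced to
interact.

First, we make the capacity a strictly concave function of the mass. Then pieces
that carry a noticeable mass interact. Second, we charge a large \emph{penalty}
for each occupied node at the bottom of an upper set, and let the penalty fade as
the set acquires nodes below this one. A piece of negligible mass brings a
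penalty of its own. It can be neutral only if it lowers the penalties of the nodes
above it by about as much. If those nodes also lie above other pieces, then the
pieces interact. If not, they lie in a region that few ants have visited.

It remains to ensure that such a region has too few nodes to matter. Bob could
fill it with nodes by making many requests among the same few ants. So Alice does
not record a request that overlaps noticeably with the ants of one of her
currently open nodes. She serves it by Martin's strategy, from a stock of cats
kept at that node.

\section{Preliminaries}\label{sec:prelim}

\begin{definition}[Enumerating complexities]
A deterministic machine receives a finite binary string, with its end marked, and
prints natural numbers, possibly forever. It \emph{enumerates} the set of all
numbers it prints. We write $\DD(S)$ for the minimal length of an input on which
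a fixed optimal machine enumerates $S$. Optimality means that no other machine
does better by more than an additive constant.

A randomized machine receives an infinite sequence of independent fair bits
instead. We fix such a machine $P$ whose probabilities of enumerating sets are
maximal up to a constant factor, and write $\RR(S)$ for the probability that $P$
enumerates $S$.
\end{definition}

These are the conventions of~\cite{SVZ}. We never use the optimality of $P$.

Given a positive integer $n$, we call the points of $[0,n)$ \emph{ants}. A
\emph{crowd} is a finite union of intervals $[a,b)\subseteq[0,n)$ with rational
endpoints. The \emph{mass} of a set of ants is its Lebesgue measure.

\begin{definition}[The request game]\label{def:request}
Each cat has a \emph{position}, which is a finite subset of $\N$ and is initially
empty. In each round Bob makes a \emph{request} $(A,F)$, where $A$ is a crowd of
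mass $1$ and $F\subseteq\N$ is finite. He must obey the following rule:
\begin{equation}\label{eq:rule}
  \text{if $(A',F')$ is an earlier request and $A'\cap A\ne\varnothing$, then
  $F'\subseteq F$.}
\end{equation}
Alice \emph{serves} the request by choosing a cat whose position is a subset of
$F$ and moving it to $F$. The other cats do not move. She wins if she serves every
request.
\end{definition}

The next lemma is Martin's strategy~\cite{Solovay77}, in the form we need.

\begin{lemma}\label{lem:martin}
Let $H$ be a crowd of mass $1$. Crowds $B_1,B_2,\ldots\subseteq H$ of mass $1/s$
can be coloured on-line and computably with $s^2$ colours so that each $B_i$ meets
the latest earlier crowd of its colour, if there is one.
\end{lemma}

\begin{proof}
Arrange $s(s+1)/2$ colours in rows $1,\dots,s$, with $j$ colours in row $j$. The
\emph{trace} of a used colour is the latest crowd of that colour. We keep the
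traces within each row pairwise disjoint.

Call a colour \emph{available} for a new crowd $B$ if it is unused or its trace
meets $B$. Row $s$ has an available colour, since otherwise $H$ would contain
$s+1$ disjoint crowds of mass $1/s$. Let $j$ be the first row with an available
colour $\gamma$, and give $B$ this colour. If $j>1$, then $B$ misses all traces in
row $j-1$. In that case, let the old row $j-1$ together with $\gamma$ be the new
row $j$, and let the rest of the old row $j$ be the new row $j-1$.
\end{proof}

\section{Proof of the subquadratic bound}\label{sec:proof}

Fix $s\ge2$ and put
\[
  n=s^{10},\quad \kappa=2s^3,\quad M=2s^2,\quad G=64s^4,\quad W=2^9s^5,\quad
  L=2^{18}s^9 .
\]
We will use the following relations, all of which are immediate:
\begin{gather}
  (G+s)(\kappa+W)\le L/2,\qquad \kappa+W\le L/(2s),\label{eq:p1}\\
  G=16M^2,\qquad G+1\le W/4,\label{eq:p2}\\
  16n/s\le L/8,\qquad W^2\ge64n.\label{eq:p3}
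\end{gather}
We describe the strategy as if Alice had an unlimited supply of \emph{fresh} cats
at $\varnothing$, and then bound the number she takes from it.

\subsection{The process}

Alice maintains a finite set of \emph{nodes} with a partial order $\prec$. The set
is initially empty. A new node is maximal when created, and the order among old
nodes never changes. Write $\down x=\{y:y\preceq x\}$. Each node $x$ has a
\emph{label} $F(x)$, a finite subset of $\N$. A node is either a \emph{camp} or an
\emph{outpost} of some camp. A camp is \emph{open} when created and may later be
\emph{closed}.

Each ant is \emph{stationed} at no more than one node, and each cat that is not
fresh is \emph{assigned} to exactly one node. This is only bookkeeping: the
position of a cat changes only when it serves a request. A cat is \emph{free} if
it is assigned to an outpost or to a closed camp.

A camp $y$ is created for a request $(A_y,F(y))$. While it is open, it runs the
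colouring of Lemma~\ref{lem:martin} with $H=A_y$. It also keeps a list of
\emph{teams}, initially empty. A team is a pair $(B,F')$, where $B\subseteq A_y$
is a crowd of mass $1/s$ and $F'$ is a finite set. The teams on the list have
pairwise disjoint crowds. Each cat of an open camp is either \emph{spare} or
\emph{coloured}. There is at most one cat of each colour, and each coloured cat is
attached to one team.

Let $(A,F)$ be the current request. There are two kinds of rounds.

\medskip\noindent\textbf{Local round.} Suppose that ants of $A$ of mass at least
$1/s$ are stationed at one open camp $y$. Choose a crowd $B$ of mass $1/s$ among
them, and let $\gamma$ be the colour it receives at $y$. If $y$ has no cat of
colour $\gamma$, give this colour to a spare cat of $y$. The cat of colour
$\gamma$ serves the request. Delete the teams of $y$ whose crowds meet $B$, and
add the team $(B,F)$. Attach to it the cats of the deleted teams and the serving
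cat, which leaves its former team if it had one. No node is created, and no ant or
cat changes its node.

\medskip\noindent\textbf{Global round.} Otherwise Alice performs the three steps
below. To \emph{release} a team $(B,F')$ of $y$ means the following. She creates an
outpost $v$ of $y$ with label $F'$, placed above exactly the nodes of $\down y$.
She moves to $v$ the ants of $B$ that are stationed at $y$, and the cats attached
to the team. These cats lose their colours, and the team is deleted.

\begin{description}
\item[Step 1.] For every open camp $y$ do the following.
  \begin{enumerate}
  \item[(i)] Release each team $(B,F')$ of $y$ for which the ants of
    $B\setminus A$ stationed at $y$ have mass less than $1/(2s)$.
  \item[(ii)] If the ants outside $A$ stationed at $y$ now have mass less than
    $1/2$, release all remaining teams of $y$ and close $y$.
  \end{enumerate}
\item[Step 2.] Create an open camp $z$ with label $F$. The nodes below $z$ are the
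  nodes where some ant of $A$ is stationed, and all nodes below those. Station all
  ants of $A$ at $z$.
\item[Step 3.] Assign $\kappa$ cats to $z$ as spare cats, one at a time. Each is
  either a fresh cat or a free cat taken from a node below $z$; the choice is made
  in Section~\ref{sec:together}. One of them serves the request and remains spare.
\end{description}

The next two lemmas hold however the cats are chosen in Step~3.

\begin{lemma}\label{lem:process}
\begin{enumerate}
\item[(a)] The nodes visited by an ant form an increasing chain.
\item[(b)] At the start of each round and during Step~3, the ants stationed at any
  open camp have mass at least $1/2$. An outpost receives ants of mass at least
  $1/(2s)$ when it is created.
\item[(c)] The released teams of a camp have pairwise disjoint crowds. Hence a camp
  has at most $s$ outposts.
\item[(d)] No node holds more than $\kappa$ cats, and a local round never lacks a
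  spare cat.
\item[(e)] The cat that serves a request $(A,F)$ comes from a subset of $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) An ant moves only to a newly created node above its current one.

(b) The first claim is ensured by Step~1(ii). At the start of every round, each
team has ants of mass at least $1/(2s)$ at its camp. Indeed, this is true of a new
team, and Step~1(i) releases a team before Step~2 could make it false. Teams are
disjoint, so releasing one does not affect the others. The second claim follows.

(c) Two teams that are on the list together are disjoint. After a team is
released, none of its ants is at the camp, so it is also disjoint from all later
teams. These crowds have mass $1/s$ and lie in a crowd of mass $1$.

(d) A camp receives cats only when it is created, and an outpost receives some of
the cats of its camp. The releases at a camp divide its life into at most $s+1$
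periods. In each period, each colour is given to a spare cat at most once. So at
most $(s+1)s^2\le\kappa$ spare cats are needed.

(e) An ant stationed at $x$ has belonged to a request with the set $F(x)$.
By~\eqref{eq:rule}, $x\prec x'$ therefore implies $F(x)\subseteq F(x')$. We claim
that a free or spare cat assigned to $x$ is at a subset of $F(x)$. We also claim
that a coloured cat is at the set of the latest request of its colour at its camp,
and that this is a subset of the set $F'$ of its team.

Consider a local round at $y$. Since $B\subseteq A_y$, we have $F(y)\subseteq F$,
so a spare cat can move to $F$. A cat that already has colour $\gamma$ can move to
$F$ by Lemma~\ref{lem:martin} and~\eqref{eq:rule}. Each deleted team $(B',F')$
meets $B$, so $F'\subseteq F$. Thus the claims are preserved. A release preserves
them because the outpost has label $F'$. Step~3 preserves them because labels
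increase along the order, and each cat brought to $z$ is at a subset of $F(z)=F$.
\end{proof}

\subsection{A region visited by few ants has few nodes}

A set $Z$ of nodes is \emph{convex} if $x\preceq y\preceq x'$ and $x,x'\in Z$
imply $y\in Z$. By Lemma~\ref{lem:process}(a), an ant that leaves a convex set
never returns to it. Let $\vis(Z)$ be the mass of the ants that have so far been
stationed at some node of $Z$.

\begin{lemma}\label{lem:region}
During Step~3, every convex set $Z$ with $\vis(Z)\le s/16$ has at most $M$ nodes.
\end{lemma}

\begin{proof}
Say that an open camp $y$ \emph{gives} an ant to a camp $z'$ if the ant is at $y$
at the start of the round that creates $z'$, and belongs to the request of that
round. As the round is global, $y$ gives $z'$ a mass less than $1/s$.

We first show that every closed camp $y$ has given away a mass $E>1/4$. Consider
the moment in Step~1(ii) when Alice decides to close $y$, and count the ants given
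in this round as already given. An ant of $A_y$ that has not been given is of one
of two kinds. It may still be at $y$ and lie outside the current request; these
ants have mass less than $1/2$. Otherwise it was moved to an outpost in some
Step~1(i). When a team is released in Step~1(i), its ants that are not given have
mass less than $1/(2s)$, which is less than half of its crowd. By
Lemma~\ref{lem:process}(c), the ants of the second kind thus have mass at most $E$.
Hence $1<E+1/2+E$, as claimed.

Now put $a=\vis(Z)$, and let $q$ be the number of camps in $Z$. By
Lemma~\ref{lem:process}(b), at most $2a$ camps of $Z$ are open at the start of any
round, and at most $2a$ are open now. So the camps of $Z$ give a mass of at most
$2a/s\le1/8$ to each camp of $Z$. They give a total mass of at most $a$ to camps
outside $Z$, since an ant leaves $Z$ at most once. Counting open and closed camps
separately, we get
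\[
  q\ \le\ 2a+4\,(a+q/8),\qquad\text{that is,}\qquad q\le12a .
\]

The camps of $Z$ have at most $sq\le12sa$ outposts. If an outpost lies in $Z$ but
its camp does not, then by convexity the ants moved to this outpost enter $Z$ for
the first time. They have mass at least $1/(2s)$, so there are at most $2sa$ such
outposts. Altogether $|Z|\le12a+14sa\le20sa\le M$.
\end{proof}

\subsection{The slack of an upper set}

For a set $X$ of nodes, let $m(X)$ be the mass of the ants now stationed in $X$,
and let $c(X)$ be the number of cats assigned to $X$. Let $d_X(x)$ be the number of
nodes of $X$ strictly below $x$. All three are additive in $X$. A node is
\emph{occupied} if it is an open camp or holds a cat. Define the \emph{capacity}
$\psi$ and the \emph{penalty} $\beta$ by
\[
  \psi(u)=2Lu-\frac{Lu^2}{2n},\qquad
  \beta(d)=W\cdot\max\Bigl(0,\,1-\frac dG\Bigr)^2 .
\]
On $[0,n]$ the function $\psi$ is concave, with slope between $L$ and $2L$. The
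function $\beta$ is convex and non-increasing, $\beta(0)=W$, and $\beta(d)=0$ for
$d\ge G$. For integers $d\ge0$ put $\delta(d)=\beta(d)-\beta(d+1)$. This equals
$W(2(G-d)-1)/G^2$ for $d<G$, and $0$ otherwise. Hence
\begin{equation}\label{eq:delta}
  0\le\delta(d)\le2W/G,\qquad \delta(d+1)\le(1-1/G)\,\delta(d).
\end{equation}

A set $X$ of nodes is an \emph{upper set} if $x\in X$ and $x\prec y$ imply
$y\in X$. The \emph{slack} of an upper set is
\[
  \sigma(X)\ =\ \psi(m(X))-c(X)-\sum_{\substack{x\in X\\ x\text{ occupied}}}
  \beta(d_X(x)).
\]
Alice will maintain the invariant
\begin{equation}\label{eq:inv}
  \sigma(X)\ge0\quad\text{for every upper set }X.
\end{equation}

\begin{lemma}\label{lem:slack}
Let $X$ and $X'$ be upper sets.
\begin{enumerate}
\item[(a)] $\sigma(X\cap X')+\sigma(X\cup X')\le\sigma(X)+\sigma(X')$.
\item[(b)] If $Y\subseteq X$ has $o$ occupied nodes and $X\setminus Y$ is an upper
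  set, then
  \[
    \sigma(X)\ \ge\ \sigma(X\setminus Y)+L\,m(Y)-o\,(\kappa+W).
  \]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $x\notin X$, then $d_X(x)=0$, because $X$ is an upper set. Therefore
\[
  \sigma(X)=\psi(m(X))+\sum_{x\text{ occupied}}\bigl(W-\beta(d_X(x))\bigr)
  -c(X)-W\cdot\#\{x\in X: x\text{ occupied}\},
\]
where the sum is now over all occupied nodes. The last two terms are additive in
$X$. Each of the others is a concave function of a non-negative additive function
of $X$. All such terms satisfy the required inequality.

(b) Adding $Y$ to $X\setminus Y$ raises the capacity by at least $L\,m(Y)$, and
does not raise the penalty of any node of $X\setminus Y$. Each occupied node of $Y$
brings at most $\kappa$ cats and a penalty of at most $W$.
\end{proof}

\subsection{Creating a node is safe}

\begin{lemma}\label{lem:create}
Local rounds, Step~1 and Step~2 preserve~\eqref{eq:inv}.
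\end{lemma}

\begin{proof}
A local round changes no slack. Closing a camp can only remove a penalty. It
remains to consider the creation of a node $v$, which is either an outpost or the
camp $z$, together with the moves of ants and cats to $v$.

Let $X$ be an upper set of the new order. Everything that moves to $v$ comes from a
node below $v$ or from no node at all. If $v\notin X$, then $X$ has no node below
$v$, so its slack is unchanged and non-negative. Assume from now on that $v\in X$.

If $d_X(v)\ge G$, compare $X$ with the upper set $X\setminus\{v\}$ before the
operation. The mass has not decreased, and $v$ has penalty $0$. The number of cats
is the same: a new camp has no cats yet, and if $v$ is an outpost then its camp
lies in $X$, since $X$ has a node below $v$. So $\sigma(X)\ge0$.

If $d_X(v)<G$, we apply Lemma~\ref{lem:slack}(b) to a set $Y\ni v$. We have already
seen that $\sigma(X\setminus Y)\ge0$ when $X\setminus Y$ is an upper set without
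$v$. So it suffices to find $Y$ with $L\,m(Y)\ge|Y|(\kappa+W)$ that is closed
downwards within $X$. In each of the following cases this inequality follows
from~\eqref{eq:p1}.
\begin{itemize}
\item If $v$ is the new camp, take $Y=X\cap\down v$. Then $|Y|\le G$ and
  $m(Y)\ge1$.
\item If $v$ is an outpost of a camp $y\notin X$, take $Y=\{v\}$. Then
  $m(Y)\ge1/(2s)$.
\item If $v$ is an outpost of a camp $y\in X$, let $Y$ consist of $X\cap\down y$
  and all outposts of $y$. Then $|Y|\le G+s$. The ants that were at $y$ at the
  start of the round are still in $Y$, so $m(Y)\ge1/2$.\qedhere
\end{itemize}
\end{proof}

\subsection{There is always a suitable cat}

Consider a moment of Step~3 at which~\eqref{eq:inv} holds and the new camp $z$
needs another cat. Call an upper set $X$ \emph{tight} if $z\in X$ and
$\sigma(X)<1$.

\begin{lemma}\label{lem:select}
If there is a tight set, then some node below $z$ holds a free cat and belongs to
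every tight set.
\end{lemma}

This is a consequence of the next two lemmas. The first extracts the pieces
mentioned in the introduction. The second shows that they cannot exist.

\begin{lemma}\label{lem:uncross}
Suppose the assertion of Lemma~\ref{lem:select} fails. Then there are $r>L/2$ and
pairwise disjoint sets of nodes $I,D_1,\dots,D_r$ such that $I$ and all $I\cup D_i$
are upper sets and, with $U=I\cup D_1\cup\dots\cup D_r$,
\begin{equation}\label{eq:pieces}
  \sigma(I)-\sigma(I\cup D_i)>0,\qquad \sigma(U\setminus D_i)-\sigma(U)<1
  \qquad(i=1,\dots,r).
\end{equation}
\end{lemma}

\begin{proof}
Let $J$ be the intersection of all tight sets, and let $Y=J\cap\down z$. By
assumption $Y$ holds no free cat, so all its occupied nodes are open camps. Each of
them has mass at least $1/2$, and $z\in Y$ has mass $1$. Since $\kappa+W\le L/2$,
Lemma~\ref{lem:slack}(b) gives
\[
  \sigma(J)\ \ge\ \sigma(J\setminus Y)+L-(\kappa+W)\ \ge\ L/2 .
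\]

Choose a smallest non-empty family of tight sets $X_1,\dots,X_r$ whose
intersection $I$ has $\sigma(I)\ge L/2$. By Lemma~\ref{lem:slack}(a)
and~\eqref{eq:inv}, we have $\sigma(I)\le\sum_i\sigma(X_i)<r$. So $r>L/2$. Put
\[
  D_i=\Bigl(\bigcap_{j\ne i}X_j\Bigr)\setminus X_i .
\]
These sets are disjoint from each other and from $I$, and
$I\cup D_i=\bigcap_{j\ne i}X_j$ is an upper set. The minimality of $r$ gives
$\sigma(I\cup D_i)<L/2\le\sigma(I)$, which is the first inequality
in~\eqref{eq:pieces}.

For the second, note that $U$ is an upper set and $U\cap X_i=U\setminus D_i$. By
Lemma~\ref{lem:slack}(a),
\[
  \sigma(U\setminus D_i)-\sigma(U)\ \le\ \sigma(X_i)-\sigma(U\cup X_i)\ <\ 1 .
  \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:nopieces}
There are no sets $I,D_1,\dots,D_r$ with the properties listed in
Lemma~\ref{lem:uncross}.
\end{lemma}

\begin{proof}
Suppose there are. Since $I$ and the sets $I\cup D_i$ are upper sets, every node of
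$U$ below a node of $D_i$ lies in $D_i$.

\medskip\noindent\emph{Private regions.} Let $Z_i$ be the set of nodes $x$ for
which $\down x$ meets $D_i$ but no $D_j$ with $j\ne i$. Then $D_i\subseteq Z_i$,
and $Z_i$ is convex. A node of $Z_i$ is incomparable with every node of $Z_j$ for
$j\ne i$, so no ant visits both. Hence $\sum_i\vis(Z_i)\le n$.

Call $i$ \emph{small} if $\vis(Z_i)\le s/16$. By~\eqref{eq:p3}, at most
$16n/s\le L/8$ indices are not small. So more than $3L/8\ge L/4+1$ indices are
small. By Lemma~\ref{lem:region},
\begin{equation}\label{eq:small}
  |D_i|\le|Z_i|\le M\qquad\text{for every small }i.
\end{equation}

\medskip\noindent\emph{The cost of adding a piece.} Let
$p_i=\sigma(I)-\sigma(I\cup D_i)$ be the slack lost by adding $D_i$ first, and let
$p'_i=\sigma(U\setminus D_i)-\sigma(U)$ be the slack lost by adding it last.
By~\eqref{eq:pieces}, $p_i>0$ and $p'_i<1$. Put $\rho_i=m(D_i)$ and
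\[
  h_i=c(D_i)+\sum_{\substack{x\in D_i\\ x\text{ occupied}}}\beta(d_{D_i}(x)).
\]
For an occupied node $x\in I$, adding $D_i$ first or last lowers its penalty by
\[
  e_i(x)=\beta(d_I(x))-\beta(d_{I\cup D_i}(x))\qquad\text{or}\qquad
  e'_i(x)=\beta(d_{U\setminus D_i}(x))-\beta(d_U(x)),
\]
respectively. It does not affect the penalties in the other pieces. Thus, with
sums over the occupied nodes of $I$,
\begin{align}
  p_i&=h_i-\sum_x e_i(x)-\bigl[\psi(m(I)+\rho_i)-\psi(m(I))\bigr],
  \label{eq:first}\\
  p'_i&=h_i-\sum_x e'_i(x)-\bigl[\psi(m(U))-\psi(m(U)-\rho_i)\bigr].
  \label{eq:last}
\end{align}

Each of $e_i(x)$ and $e'_i(x)$ is a sum of $d_{D_i}(x)$ consecutive values of
$\delta$. The first sum starts at $d_I(x)$. The second starts
$\sum_{j\ne i}d_{D_j}(x)$ places later. By~\eqref{eq:delta},
\begin{equation}\label{eq:e}
  0\ \le\ e'_i(x)\ \le\ e_i(x)\ \le\ 2W|D_i|/G .
\end{equation}
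If $x\notin Z_i$, then either $d_{D_i}(x)=0$ or the second sum starts strictly
later. In both cases $e'_i(x)\le(1-1/G)\,e_i(x)$.

Let $E_i$ be the sum of $e_i(x)$ over the occupied nodes of $I\setminus Z_i$.
Subtracting~\eqref{eq:first} from~\eqref{eq:last} and using the formula for
$\psi$, we obtain
\begin{equation}\label{eq:interact}
  1\ >\ p'_i-p_i\ \ge\ \frac{E_i}{G}+\frac Ln\,\rho_i\sum_{j\ne i}\rho_j .
\end{equation}
In particular $E_i<G$.

\medskip\noindent\emph{A piece with a small index carries a noticeable mass.} Let
$i$ be small. Since $p_i>0$, formula~\eqref{eq:first} shows that $h_i>0$. So $D_i$
has an occupied node. By~\eqref{eq:small} and~\eqref{eq:p2},
\[
  h_i\ \ge\ \beta(M)\ \ge\ W(1-2M/G)\ \ge\ 7W/8 .
\]
By~\eqref{eq:small} and~\eqref{eq:e}, the nodes of $Z_i$ contribute at most
$2WM^2/G=W/8$ to the sum in~\eqref{eq:last}. The other nodes contribute at most
$E_i<G$. The bracket in~\eqref{eq:last} is at most $2L\rho_i$. Therefore
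\[
  1\ >\ p'_i\ \ge\ 3W/4-G-2L\rho_i .
\]
Since $G+1\le W/4$, we conclude that $\rho_i>W/(4L)$.

\medskip\noindent\emph{The contradiction.} Fix a small $i$. There are more than
$L/4$ other small indices, so
\[
  \frac Ln\,\rho_i\sum_{j\ne i}\rho_j\ >\
  \frac Ln\cdot\frac W{4L}\cdot\frac L4\cdot\frac W{4L}\ =\ \frac{W^2}{64n}\ \ge\ 1
\]
by~\eqref{eq:p3}. This contradicts~\eqref{eq:interact}.
\end{proof}

\subsection{Putting the pieces together}\label{sec:together}

\begin{proof}[Proof of Theorem~\ref{th:game}]
Alice chooses each cat in Step~3 as follows. If there is no tight set, she takes a
fresh cat. Otherwise she takes a free cat from the node $u$ provided by
Lemma~\ref{lem:select}.

This preserves~\eqref{eq:inv}. An upper set without $z$ is unaffected. An upper set
containing $u$ also contains $z$, so its number of cats is unchanged; its slack can
only grow, in case $u$ ceases to be occupied. Every other upper set containing $z$
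is not tight, and loses exactly $1$ of its slack.

The invariant holds for the empty order. By Lemma~\ref{lem:create} and the previous
paragraph, it holds throughout the game. Applied to the set of all nodes, it shows
that the number of cats ever taken from the supply is at most
\[
  \psi(n)=\tfrac32Ln<2^{19}s^{19}.
\]
By Lemma~\ref{lem:process}, every request is served legally. Finally, at any moment
Alice's data consist of finitely many nodes, finite sets and crowds, and all slacks
are rational. So she can make each choice by a finite search.
\end{proof}

\section{Transfer from the game to all sets}\label{sec:transfer}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Given $j\ge1$, put $s=2^j$ and $n=s^{10}$. Let the random tape of an ant $w$ be the
binary expansion of $w/n$ that has infinitely many zeros. Then an event of
probability $p$ has mass $pn$, and an event that depends on finitely many bits is a
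crowd. Let $P^t(w)$ be the finite set printed by $P$ in $t$ steps on the tape of
$w$. It depends on the first $t$ bits only.

We define a computable sequence of requests, following the idea of~\cite{SVZ}. Each
ant keeps a finite set $b(w)$, initially empty. At the start of stage
$t=1,2,\dots$ all ants are unmarked. While there is a finite set $F$ such that the
unmarked ants $w$ with
\[
  b(w)\subseteq F\subseteq P^t(w)
\]
have mass at least $1$, choose a crowd $A$ of mass $1$ among them and make the
request $(A,F)$. Then mark the ants of $A$ and put $b(w):=P^t(w)$ for them.

A stage has at most $n$ requests, and only the subsets of the finite set
$\bigcup_wP^t(w)$ have to be tried as $F$. The sets $b(w)$ never decrease, and after
a request $(A,F)$ we have $F\subseteq b(w)$ for all $w\in A$. So~\eqref{eq:rule}
holds. Let Alice answer with the strategy of Theorem~\ref{th:game}. Say that a cat
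\emph{enumerates} the union of its positions.

We claim that every $S$ with $\RR(S)>1/n$ is enumerated by some cat. Call an ant
\emph{good} if $P$ enumerates $S$ on its tape. The good ants have mass greater
than~$1$.

Suppose that each good ant belongs to finitely many requests. Then its set $b(w)$
stabilizes at a finite subset of $S$. By continuity of measure there is an $\ell$
such that the good ants whose final set lies in $F=S\cap[0,\ell]$ have mass greater
than $1$. By continuity again, there is a $t$ such that a mass greater than $1$ of
these ants satisfy $F\subseteq P^t(w)$ and belong to no request from stage $t$ on.
These ants are unmarked at the end of stage $t$, and satisfy
$b(w)\subseteq F\subseteq P^t(w)$. So the stage could not have ended.

Hence some good ant $w$ belongs to infinitely many requests $(A_i,F_i)$, made at
stages $t_1<t_2<\cdots$. We have $P^{t_i}(w)\subseteq F_{i+1}\subseteq S$, so the
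sets $F_i$ increase to $S$. One cat serves infinitely many of these requests. Its
positions increase and include infinitely many terms of the sequence $(F_i)$, so it
enumerates $S$. This proves the claim.

There are $2^{19}s^{19}=2^{19(j+1)}$ cats; name them by the strings of length
$19(j+1)$. Consider the machine that recovers $j$ from the length of its input,
simulates the play above, and prints the elements of the positions of the named
cat. By the claim and the optimality of $\DD$,
\[
  \DD(S)\le19j+O(1)\qquad\text{whenever}\qquad\RR(S)>2^{-10j}.
\]
It remains to take $j=\lfloor-\frac1{10}\log\RR(S)\rfloor+1$.
\end{proof}

\section{Concluding remarks}

\subsection{Where the exponent comes from}

The strategy uses about $Ln$ cats, and two conditions keep $L$ large. Most of the
$L/2$ or more pieces must have private regions visited by a mass of at most $s/16$.
This requires $L\gtrsim n/s$. A new node with up to $G$ nodes below it must pay for
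their penalties, which requires $L\gtrsim GW$. Here $G\approx s^4$, because a
private region has about $s^2$ nodes and each of them may lower the penalty of every
other. Also $W\approx\sqrt n$, because of the last step of
Lemma~\ref{lem:nopieces}. The balance $n/s=s^4\sqrt n$ gives $s=n^{1/10}$.

\subsection{The Cats versus Ants game}\label{sec:cats}

In the game of~\cite{Ver08}, a unit mass of ants and finitely many cats start at
$\varnothing$ and move upwards through the finite subsets of $\N$. The players
alternate. Bob moves finitely many rational portions of ants, and then Alice moves
cats. After each of her turns, every set holding at least $\varepsilon$ of the ants
must hold a cat.

\begin{proof}[Proof of Corollary~\ref{cor:cats}]
Take the least $s\ge2$ with $n=s^{10}\ge1/\varepsilon$. Alice identifies the ants
with the points of $[0,n)$ and follows Bob's moves, so that the ants at each set
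form a crowd. On her turn she lists the sets holding at least $\varepsilon$ of the
ants, in order of non-increasing size. For each such $F$ she picks a crowd $A$ of
mass $1$ at $F$, and serves the request $(A,F)$ by the strategy of
Theorem~\ref{th:game}. Rule~\eqref{eq:rule} holds because ants only move upwards.

The cat brought to $F$ stays there for the rest of the turn, since $F$ is not a
subset of any later set on the list. So all listed sets hold cats at the end of the
turn. The number of cats is $2^{19}s^{19}=O(\varepsilon^{-19/10})$.
\end{proof}

\subsection{The remaining question}

We have not determined the optimal constant in~\eqref{eq:alpha}. It lies between
$1$ and $19/10$, and we have no reason to think that $19/10$ is sharp. A better
treatment of the private regions would lower it. However, our argument needs
$L\ge W\gtrsim\sqrt n$, so that alone cannot bring the constant below $3/2$. Whether
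the constant equals $1$ remains open.

\section{AI disclosure}

The results, proofs and text of this paper were produced by a large language model
(Claude, Anthropic). They have not been refereed or formally verified.

\end{document}
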